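\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Str}{\mathcal{O}}
\newcommand{\Leaf}{\mathcal{L}}
\newcommand{\Ca}{\mathsf{C}}
\newcommand{\quo}{/\!/}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\VA}{\operatorname{V}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\codim}{\operatorname{codim}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
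\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\title[Lowest weights and simplicity]{Lowest weights and simplicity for quantized symplectic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $Y$ be a conical symplectic singularity with a nontrivial Hamiltonian action of $\C^\times$.
We prove that all lowest weights of modules over the canonical quantization of $Y$ are positive
rational numbers. So this algebra has no finite dimensional representations.
We deduce that the canonical quantization of an arbitrary conical symplectic singularity is simple
as soon as one of its quantizations is, and that the simplicity conjectures of Losev and of
Losev, Mason-Brown and Matvieievskyi are equivalent. We prove both when every singular slice of
the $\Q$-factorial terminalization has a Hamiltonian torus action, and for all finite quotients
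of such varieties.
\end{abstract}
\maketitle

\section{Introduction}
Our aim is to understand why quantizations of symplectic singularities should be simple,
without assuming a resolution or any particular construction of the singularity.

We first fix the setting. Let $Y$ be a conical symplectic singularity of positive dimension
over $\C$, and let $\rho:X\rightarrow Y$ be a $\Q$-factorial terminalization. The filtered
quantizations $\D_\lambda$ of $X$ are indexed by $\lambda\in\h:=H^2(X^{reg},\C)$, and
$\A_\lambda:=\Gamma(\D_\lambda)$ quantizes $\C[Y]$, see \cite{BPW,orbit}. The algebra $\A_0$
is the {\it canonical quantization}. There are two basic conjectures about these objects.
\begin{itemize}
\item Losev, \cite[Conjecture 3.1]{L}: every sheaf $\D_\lambda$ is simple.
\item Losev, Mason-Brown and Matvieievskyi, \cite[Section 5.5]{LMBM}: the algebra $\A_0$ is simple.
\end{itemize}
The first is clear for smooth $X$. It is proved in \cite{L} for symplectic quotient singularities,
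where it leads to derived equivalences between symplectic reflection algebras. The second
underlies the maximality of unipotent ideals. It has been checked for nilpotent covers,
\cite{LMBM,MBM}, and for some other families, such as quiver varieties of finite and affine
type, \cite{LMBM}. These proofs use representation theory specific to each family.

Suppose that $T:=\C^\times$ acts nontrivially on $Y$ by graded Poisson automorphisms. Such an
action is Hamiltonian. The resulting grading $\A_0=\bigoplus_i\A_0^i$ is by the eigenvalues of
$[\theta,\cdot]$ for an element $\theta\in\A_0$, which has a canonical normalization
(Section \ref{SS_torus}). For the first Weyl algebra it is $\frac12(x\partial+\partial x)$.
A number $c$ is a {\it lowest weight} if some $\A_0$-module contains a vector $v\neq0$ with
$\theta v=cv$ and $\A_0^iv=0$ for all $i<0$. Our first main result resembles Kashiwara's
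theorem on the roots of $b$-functions, \cite{Kashiwara}.

\begin{Thm}\label{Thm:weights}
Every lowest weight of $\A_0$ is a positive rational number.
\end{Thm}

Nothing is assumed about the singularities of $X$ or about the fixed locus of $T$.
A nonzero finite dimensional module has a lowest weight $c$ and a highest weight in
$c+\Z_{\geqslant0}$. Applying the theorem to the action and to its inverse, we get the following.

\begin{Cor}\label{Cor:fin_dim}
If $Y$ admits a nontrivial Hamiltonian torus action commuting with the contracting action,
then $\A_0$ has no nonzero finite dimensional modules.
\end{Cor}

Theorem \ref{Thm:weights} also says something when $Y$ has no symmetries, because a line bundle
on $X$ produces a larger symplectic singularity with a torus action. This gives our second
main result. In particular, the two conjectures are equivalent.

\begin{Thm}\label{Thm:equiv}
For any conical symplectic singularity $Y$ the following are equivalent:
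\begin{enumerate}
\item $\A_0$ is simple;
\item $\A_\lambda$ is simple for some $\lambda\in\h$;
\item $\D_\lambda$ is simple for all $\lambda\in\h$.
\end{enumerate}
\end{Thm}

By a theorem of Xu and Zhuang, \cite{XZ}, the formal slice to a symplectic leaf has a conical
model. We call the slice {\it symmetric} if it has a conical model satisfying the assumption of
Corollary \ref{Cor:fin_dim}.

\begin{Thm}\label{Thm:simple}
Both conjectures hold for $Y$ in each of the following cases.
\begin{enumerate}
\item The slice to every non-open leaf of $X$ is symmetric or is a quotient singularity.
\item The slice to every non-open leaf of $Y$ is symmetric.
\item $Y=Y'/G$, where the conjectures hold for $Y'$ and $G$ is a finite group of graded
Poisson automorphisms.
\end{enumerate}
\end{Thm}

So both conjectures hold for all finite quotients of varieties with a symplectic resolution.
When the variety is a vector space, this contains \cite[Theorem 1.1]{L} and shows that every
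spherical symplectic reflection algebra is simple at the canonical parameter.
We do not prove the conjectures in full. What remains is to exclude finite dimensional
$\A_0$-modules for terminal singularities that have no Hamiltonian torus action.

The proof of Theorem \ref{Thm:weights} has three parts. First, a local cohomology argument shows
that each lowest weight $c$ is the weight of a generator of a module with large support.
This step is in the spirit of the acyclicity lemma of Peskine and Szpiro, \cite{PS}.
The support is large enough to yield a complete curve that misses the singularities.
Second, we express $c$ through a Chern character along this curve. Constraints of this kind on
quantizable sheaves come from the index theorem of Bressler, Nest and Tsygan, \cite{BNT}, and
were studied in \cite{BGKP,Baranovsky,BG}. We prove the version we need directly.
Third, we show that this Chern character is positive by reduction modulo $p$, following
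Roberts' approach to the positivity of Dutta multiplicities, \cite{Roberts}.

\section{Preliminaries}
\subsection{Quantizations}\label{SS_quant}
Set $R:=\C[Y]$ and $2n:=\dim Y$. Let $-d$ be the degree of the Poisson bracket.
The varieties $X,Y$ are Gorenstein with rational singularities and have finitely many
symplectic leaves, \cite{Kaledin}. Also $\codim_XX^{sing}\geqslant4$.

The completed Rees sheaf of $\D_0$ is obtained by adjoining $\hbar^{1/d}$ to a graded formal
quantization $\D_\hbar$. This is a sheaf of $\C[[\hbar]]$-algebras in the Zariski topology,
with $\deg\hbar=d$. It has a {\it parity} anti-automorphism $\sigma$, which sends $\hbar$ to
$-\hbar$ and is the identity modulo $\hbar$. Among the graded quantizations of $X^{reg}$,
only the one with $\lambda=0$ has a parity, see \cite[Section 2.3]{quant_iso}.
Replacing the contracting action with a power does not change the algebras $\A_\lambda$.

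For a finitely generated $\A_0$-module $M$, let $\VA(M)\subset Y$ be the support of $\gr M$ for
a good filtration. Since $R$ is Gorenstein, $\A_0$ has finite injective dimension on both sides.
The usual comparison with $\Ext_R(\gr M,R)$ gives:
\begin{equation}\label{eq:grade}
\parbox{0.8\textwidth}{$\VA(\Ext^a(M,\A_0))$ lies in the union of the components of $\VA(M)$
of codimension at most $a$.}
\end{equation}

\subsection{Slices}\label{SS_slices}
Formal slices to leaves are conical by \cite[Section 6]{XZ}, so the constructions of
\cite[Section 2.4]{L} apply. We will use the following known facts, and only in
Section \ref{S_simple}.
\begin{itemize}
\item[(S1)] Each leaf of $Y$ gives a quantization $\underline{\A}_\lambda$ of the conical model
of its slice. It is canonical if $\lambda=0$. The algebra $\A_\lambda$ is simple if and only if
no $\underline{\A}_\lambda$ attached to a non-open leaf has a nonzero finite dimensional module.
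See \cite[Section 2.4]{L}, \cite[Proposition 3.8]{B_ineq} and \cite[Section 5.5]{LMBM}.
\item[(S2)] The completion at $x\in X$ of the Rees sheaf of $\D_\lambda$ does not depend on
$\lambda$, \cite[Lemma 2.6]{L}. As in (S1), it is the completed tensor product of a formal Weyl
algebra and the completed Rees algebra of the canonical quantization of the slice at $x$.
\end{itemize}
By the Nullstellensatz, a finitely generated $\C$-algebra with a nonzero finite dimensional
representation over some field extension has one over $\C$. So if the Rees algebra of
$\A_\lambda$ acts on a nonzero free module of finite rank over the power series ring, then
$\A_\lambda$ has a nonzero finite dimensional module.

\subsection{Torus actions}\label{SS_torus}
Let $T$ act on $Y$ as in the introduction, and write $\A$ for $\A_0$. Superscripts denote
$T$-weights. The action lifts to $X$ and to $\D_\hbar$, where it commutes with $\sigma$.
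The moment map $\mu\in R^0$ lifts to a global section $\theta_\hbar$ of degree $d$ such that
$[\theta_\hbar,a]=i\hbar a$ for $a$ of weight $i$, see \cite{quant_iso,LMBM}.
The lift is unique up to adding a multiple of $\hbar$. We normalize it by
$\sigma(\theta_\hbar)=\theta_\hbar$, and let $\theta\in\A$ be its value at $\hbar=1$.

Let $q:Y\rightarrow Y\quo T$ be the quotient map. Let $Y^+$ and $Y^-$ be the zero loci of
$R^{<0}$ and $R^{>0}$, respectively. We view the fixed locus $Y^T=q(Y^\pm)$ as a closed subvariety of
$Y\quo T$. For $y\in Y^T$ we have $q^{-1}(y)=Y_y^+\cup Y_y^-$, where
$Y^\pm_y:=Y^\pm\cap q^{-1}(y)$.

By a {\it stratum} we mean a connected component of the fixed locus in a leaf of $Y$.
The strata are the symplectic leaves of $Y^T$. For a stratum $\Leaf$ we write
$$\dim\Leaf=2\ell,\qquad m:=n-\ell\geqslant1.$$
Given $y\in\Leaf$, we can find $x_1,\ldots,x_{2\ell}\in R^0$ that are \'etale coordinates on
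$\Leaf$ at $y$. The matrix $(\{x_i,x_j\})$ is then invertible near $y$ in $Y\quo T$.

\begin{Lem}\label{Lem:isotropic}
Let $y\in\Leaf$ and let $S$ be a leaf of $X$. Then
$$\dim\left(S\cap\rho^{-1}(Y_y^\pm)\right)\leqslant m-\tfrac12\codim S.$$
The same bound holds for $\dim(S\cap Y^\pm_y)$ if $S$ is a leaf of $Y$.
\end{Lem}
\begin{proof}
We treat $X$; the proof for $Y$ is identical. The level sets of $(x_1,\ldots,x_{2\ell})$ in $S$
are symplectic of dimension $\dim S-2\ell$ over a neighborhood of $y$. So it suffices to
prove that $S\cap\rho^{-1}(Y_y^\pm)$ is isotropic.

Let $\tilde X\rightarrow X$ be a functorial resolution. The $T$-action and all Hamiltonian
vector fields lift to it. The symplectic form extends to a $T$-invariant form $\Omega$, which
vanishes on smooth subvarieties of the fibers of $\tilde X\rightarrow Y$,
\cite[Section 2]{Kaledin}. Let $\tilde S$ be the smooth locus of the reduced preimage of $S$.
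The Hamiltonian flows make $\tilde S\rightarrow S$ analytically locally trivial. Its fibers are
isotropic, and the lift $v$ of the Hamiltonian vector field of $f$ satisfies $\iota_v\Omega=df$.
Hence $\Omega|_{\tilde S}$ is the pull-back of the symplectic form on $S$.

It remains to show that $\Omega$ vanishes generically on any irreducible subvariety $Z$ of the
preimage of $Y_y^\pm$. All points of $Z$ have limits under $T$ in the relevant direction.
So a dense open part of $Z$ lies in one Bia{\l}ynicki-Birula cell. On this cell the invariant
form $\Omega$ is pulled back under the limit map. The limits lie in the fiber over $y$,
where $\Omega$ vanishes.
\end{proof}

\subsection{Modules with weights bounded below}
We say that a graded $\A$-module $M$ is {\it bounded} if $M^i=0$ for $i\ll0$. We do not ask
that the grading be given by $\theta$. If $M$ is bounded and finitely generated, then
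$\VA(M)\subset Y^+$.

\begin{Lem}\label{Lem:finite}
The set $\Sigma$ of lowest weights is finite. The element $\theta$ acts locally finitely on
every bounded module, with eigenvalues in $\Sigma+\Z_{\geqslant0}$.
\end{Lem}
\begin{proof}
For $N>0$ set $\Ca_N:=\A^0/\sum_{i\geqslant N}\A^i\A^{-i}$. The spectrum of $\gr\Ca_N$ is
supported on $Y^T$, so it has finitely many leaves. By Losev's appendix to \cite{ES}, the algebra
$\Ca_N$ has finitely many prime ideals, all of them primitive. The central element $\theta$ is
a scalar modulo each of them. As $\Ca_N$ is Noetherian, $\theta$ is algebraic in $\Ca_N$.
For $N=1$ this shows that $\Sigma$ is finite. Every homogeneous vector in a bounded module is
killed by $\A^{\leqslant-N}$ for some $N$, so $\theta$ acts locally finitely. Finally, if $v$ is a
homogeneous eigenvector, the lowest nonzero component of $\A v$ consists of lowest weight vectors.
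\end{proof}

\section{Chern characters}
\subsection{A relation for quantizable sheaves}
Let $U$ be a smooth variety and $\F$ a perfect complex supported on a closed subset $Z$.
The traces of powers of the Atiyah class give classes $\ch_j(\F)\in H^j_Z(U,\Omega_U^j)$, see
\cite{BF}. They vanish for $j<\codim Z$ and have the usual behavior under pull-backs, duals
and twists by line bundles.

Now let $U$ be symplectic, with Poisson bivector $\pi$. Let $\Str(1)$ be a line bundle and let
$h\in H^1(U,\Omega^1_U)$ be its class. Suppose that we are given a flat deformation of the sheaf of
algebras $\Str_U$ over $\C[\tau,\hbar]/(\tau,\hbar)^2$. For $t\in\C$, let $\E_t$ be its
specialization to $\tau=t\hbar$. We assume that, for all $t$:
\begin{itemize}
\item[(i)] the commutator in $\E_t$ is $\hbar\{\cdot,\cdot\}$;
\item[(ii)] there is an isomorphism $\E_t^{opp}\cong\E_{-t}$ that sends $\hbar$ to $-\hbar$ and
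is the identity modulo $\hbar$;
\item[(iii)] $\Str(1)$ deforms flatly to an $\E_{t+1}$-$\E_t$-bimodule.
\end{itemize}

\begin{Prop}\label{Prop:relation}
Let $\F$ be a coherent sheaf supported on $Z$, where $\codim Z\geqslant k\geqslant1$.
If $\F$ deforms flatly to a left $\E_t$-module, then
$$\iota_\pi\bigl(\ch_{k+1}(\F)-t\,h\ch_k(\F)\bigr)=0\quad\text{in }H^{k+1}_Z(U,\Omega_U^{k-1}).$$
\end{Prop}
\begin{proof}
Let $\delta:U\rightarrow U\times U$ be the diagonal. The deformation $\E_t$ has a class
$\xi_t\in\Ext^2(\delta_*\Str_U,\delta_*\Str_U)$, which is an affine function of $t$. The induced
element of $\Ext^2(\F,\F)$ is the obstruction to deforming $\F$, see \cite{Toda,Lowen}, so it is zero.
By adjunction, this means that $\xi_t\circ\operatorname{ev}=0$, where
$\operatorname{ev}:\F^\vee\boxtimes\F\rightarrow\delta_*\Str_U$ is the evaluation map and
$\F^\vee$ is the derived dual.

Apply $L\delta^*$ and identify $L\delta^*\delta_*\Str_U$ with $\bigoplus_j\Omega^j_U[j]$ by the
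HKR isomorphism. Then $L\delta^*\operatorname{ev}$ sends
$\operatorname{id}\in H^0_Z(U,\F^\vee\otimes^L\F)$ to $\ch(\F)$, \cite[Section 4]{Caldararu}.
So $L\delta^*\xi_t$ kills $\ch(\F)$.

The component $\Omega^j_U[j]\rightarrow\Omega_U^{k-1}[k+1]$ of $L\delta^*\xi_t$ lies in
$\Ext^{k+1-j}(\Omega^j_U,\Omega_U^{k-1})$. It is zero for $j>k+1$. For $j=k+1$ it is the local
action of Hochschild cohomology on Hochschild homology. By (i), this is $\kappa\iota_\pi$ for a
nonzero constant $\kappa$ independent of $t$. For $j=k$ write it as $u_0+tu_1$.
Since $\ch_j:=\ch_j(\F)$ vanishes for $j<k$, we get
\begin{equation}\label{eq:rel1}
\kappa\iota_\pi\ch_{k+1}+(u_0+tu_1)\ch_k=0.
\end{equation}
By (ii), swapping the factors of $U\times U$ takes $\xi_t$ to $\pm\xi_{-t}$. It takes the
evaluation map of $\F$ to that of $\F^\vee$. So the same argument gives
\begin{equation}\label{eq:rel2}
-\kappa\iota_\pi\ch_{k+1}+(u_0-tu_1)\ch_k=0.
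\end{equation}
By (iii), $\F(1)$ deforms over $\E_{t+1}$, so
\begin{equation}\label{eq:rel3}
\kappa\iota_\pi(\ch_{k+1}+h\ch_k)+(u_0+(t+1)u_1)\ch_k=0.
\end{equation}
Adding (\ref{eq:rel1}) and (\ref{eq:rel2}) gives $u_0\ch_k=0$. Subtracting (\ref{eq:rel1}) from
(\ref{eq:rel3}) gives $u_1\ch_k=-\kappa\iota_\pi(h\ch_k)$. Substitute both into (\ref{eq:rel1}).
\end{proof}

\subsection{Positivity}
Let $W$ be a smooth quasi-projective variety of pure dimension $r\geqslant2$. Let $\F$ be a
coherent sheaf with proper support of dimension at most $1$, and let $[\F]$ be its $1$-cycle.
The Riemann--Roch theorem on a smooth projective compactification $\overline W$ gives
\begin{equation}\label{eq:RR}
\int_W\ch_r(\F)=\chi(\F)+\tfrac12K_W\cdot[\F].
\end{equation}

\begin{Prop}\label{Prop:positive}
Suppose that $W$ has a projective morphism to an affine variety that is generically finite on
each component and has fibers of dimension at most $1$. If $\F$ is a nonzero quotient of
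$\Str_W$ with proper support, then the number (\ref{eq:RR}) is positive.
\end{Prop}
\begin{proof}
Denote this number by $\epsilon$. We can assume that $W$ is connected. Spread out
$W\subset\overline W$, the morphism and $\F$, and pass to a general geometric fiber of
characteristic $p>0$. This preserves $\epsilon$ and all the assumptions.

Write $\F=\Str_W/\mathcal{I}$. For a power $Q$ of $p$, the Frobenius pull-back of $\F$ is
$\F_Q:=\Str_W/\mathcal{I}^{[Q]}$. The Frobenius is flat and multiplies $\ch_j$ by $Q^j$. So
$$h^0(\F_Q)-h^1(\F_Q)=\epsilon Q^r+O(Q^{r-1}).$$

The ring $B:=H^0(\Str_W)$ is a finitely generated domain of dimension $r$, and $H^1(\Str_W)$ is
a finitely generated torsion $B$-module. The annihilator $\mathfrak b\subset B$ of $\F$ has
finite codimension. By the bound on the fibers, $H^1$ is right exact. So $H^1(\F_Q)$ is a quotient
of $H^1(\Str_W)/\mathfrak b^{[Q]}H^1(\Str_W)$, and $h^1(\F_Q)=O(Q^{r-1})$.

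Choose algebraically independent $g_1,\ldots,g_r\in B$ and an effective very ample divisor $H$ on
$\overline W$ that bounds their poles. Let $w\in\Supp\F$. By B\'ezout's theorem, a nonzero
polynomial of degree $j$ in the $g_i$ vanishes at $w$ to order at most $jH^r$. Sections of
$\mathcal I^{[Q]}$ vanish there to order at least $Q$. So the polynomials of degree less than
$Q/H^r$ embed into $H^0(\F_Q)$. Hence $h^0(\F_Q)$ is at least a positive constant times $Q^r$,
and $\epsilon>0$.
\end{proof}

\section{Positivity of lowest weights}
Fix $c\in\Sigma$. Choose $N>0$ such that $c-j\notin\Sigma+\Z_{\geqslant0}$ for all integers
$j\geqslant N$, and set
$$\Delta:=\A/\left(\A\A^{\leqslant-N}+\A(\theta-c)\right).$$
This module is bounded. It is nonzero because it maps onto the module generated by a lowest
weight vector of weight $c$.

\subsection{The support of $\Delta$}
By Lemma \ref{Lem:isotropic}, the part of $Y^+$ over a stratum $\Leaf$ has codimension at least
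$m$ in $Y$. We show that $\Delta$ attains this bound.

\begin{Prop}\label{Prop:large}
There are a stratum $\Leaf$ and an open subset $Y^\circ\subset Y\quo T$ such that
$\VA(\Delta)\cap q^{-1}(Y^\circ)$ is nonempty, lies over $\Leaf$ and has codimension exactly $m$.
\end{Prop}
\begin{proof}
{\it Step 1}. We construct a complex
$$C=(\ldots\rightarrow C_2\rightarrow C_1\rightarrow C_0=\A)$$
of finitely generated free graded modules. Set $K_0:=\A$ and $K_j:=\ker(C_j\rightarrow C_{j-1})$
for $j>0$. Let $C_{j+1}$ be a free module on generators of weights $\leqslant-N$ that maps onto
$\A K_j^{\leqslant-N}$. All $H_j(C)$ are finitely generated and bounded.

Each graded module has a natural endomorphism $s$, which acts by $\theta-i$ in weight $i$.
It acts on $\Hom_\A(C,\bullet)$ through $C$. Let the subscript $(c)$ denote localization at the
ideal $(s-c)\subset\C[s]$. By Lemma \ref{Lem:finite}, $s$ is algebraic on each $H_j(C)$, hence on each
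of the finitely generated right modules
$$E^b:=H^b(\Hom_\A(C,\A)).$$
So on these modules the localization is a direct summand. The module $H_0(C)_{(c)}$ has a finite
filtration by quotients of $\Delta$, the top one being $\Delta$. Thus its support is $\VA(\Delta)$.

{\it Step 2}. Let $\Leaf$ have maximal dimension among the strata that meet
$q(\VA(H_j(C)_{(c)}))$ for some $j$, and let $y$ be a point of this intersection.
The closures of the other such strata miss $\Leaf$. So over a small neighborhood $Y^\circ$ of $y$
all $\VA(H_j(C)_{(c)})$ lie over $\Leaf$, and they have codimension at least $m$ there.

The morphism $(Y\setminus Y^+)/T\rightarrow Y\quo T$ is projective. Its fiber over $y$ is
$(Y^-_y\setminus\{y\})/T$, of dimension at most $m-1$. We shrink $Y^\circ$ so that all fibers over
it satisfy this bound. The local cohomology $H^b_{Y^+}(R)$ then has the following properties.
Its weight spaces are finitely generated over $R^0$. They vanish in sufficiently negative weights,
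by Serre's theorems. For $b>m$ their supports miss $Y^\circ$.

{\it Step 3}. We claim that $\VA(E^b_{(c)})$ misses $q^{-1}(Y^\circ)$ for $b>m$.

Let $f_1,\ldots,f_e\in R^{<0}$ be bihomogeneous elements that define $Y^+$. For a product $f$ of
some of them, let $\A_f$ be the sum of the weight spaces in the microlocalization of $\A$ at $f$.
The functor $\A_f\otimes_\A\bullet$ is exact on finitely generated graded modules and kills those
supported on $Y^+$. So $\A_f\otimes_\A C$ is acyclic, hence contractible, and
$\Hom_\A(C,\A_f)$ is acyclic. Consider the \v{C}ech complex of bimodules
$$\check C:=\Bigl(\A\rightarrow\bigoplus_i\A_{f_i}\rightarrow\bigoplus_{i<j}\A_{f_if_j}
\rightarrow\ldots\Bigr).$$
We see that $\Hom_\A(C,\check C)$ also computes $E^b$.

Each weight component of $\check C$ is a complete filtered complex. Its associated graded
computes a weight component of $H^*_{Y^+}(R)$. So each weight space of $H^b(\check C)$ has a good
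filtration over $\A^0$ whose associated graded is a subquotient of the corresponding weight space of
$H^b_{Y^+}(R)$. In particular, the left module $H^b(\check C)$ is bounded.

If $u$ is a free generator of weight $-j$, then $s$ acts on
$\Hom_\A(\A u,H^b(\check C))=H^b(\check C)$ as $\theta+j$. For $j\geqslant N$ this operator is
locally finite and does not have the eigenvalue $c$, by Lemma \ref{Lem:finite} and the choice of $N$.
Thus $\Hom_\A(C_a,H^b(\check C))_{(c)}=0$ for $a>0$. The spectral sequence of the double complex
gives an isomorphism of graded right modules
$$E^b_{(c)}\cong H^b(\check C)_{(c)}.$$
For $b>m$, the weight spaces of this module have supports disjoint from $Y^\circ$, by Step 2.
Finitely many of them generate it, and the claim follows.

{\it Step 4}. Suppose that $\VA(\Delta)$ has no component of codimension $m$ over $Y^\circ$.
Consider the spectral sequence
$$\Ext^a(H_j(C)_{(c)},\A)\Rightarrow E^{a+j}_{(c)}.$$
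By (\ref{eq:grade}) and Step 2, the terms with $a+j\leqslant m$ are supported away from
$q^{-1}(Y^\circ)$. With Step 3, we get the same for all $E^b_{(c)}$. Since $\A$ has finite injective
dimension, we have the biduality spectral sequence
$$\Ext^a(E^b_{(c)},\A)\Rightarrow H_{b-a}(C)_{(c)}.$$
So all $H_j(C)_{(c)}$ are supported away from $q^{-1}(Y^\circ)$. This contradicts the choice of $y$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:weights}}
Take $\Leaf$ and $Y^\circ$ from Proposition \ref{Prop:large}. By Lemma \ref{Lem:isotropic}, a
component of $\VA(\Delta)$ of codimension $m$ over $Y^\circ$ dominates $\Leaf$ and meets $Y^{reg}$.
So we may shrink $Y^\circ$ around a general point of $\Leaf$. We assume that the functions
$x=(x_1,\ldots,x_{2\ell})$ of Section \ref{SS_torus} have invertible bracket matrix on $Y^\circ$.
All varieties below are restricted to $Y^\circ$.

{\it Step 1}. Consider the left ideal in $\D_\hbar$ generated by $\theta_\hbar-c\hbar$ and the
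global sections of weights $\leqslant-N$. Let $\J_\hbar$ be its $\hbar$-saturation. Set
$\G_\hbar:=\D_\hbar/\J_\hbar$ and $\G:=\G_\hbar/\hbar\G_\hbar$.
Then $\G$ is a $T$-equivariant quotient of $\Str_X/(\mu)$. Its support lies in
$\rho^{-1}(\VA(\Delta))$ and agrees with it over $Y^{reg}$. By Lemma \ref{Lem:isotropic}, it has
codimension $m$. The ideal $\J_\hbar$ is stable under right multiplication by $T$-invariant
global sections. So the Hamiltonian vector fields $v_i$ of the $x_i$ preserve the ideal of $\G$.

{\it Step 2}. Let $\C^2$ have coordinates $z=(z_1,z_2)$ of weight $1$, and let $\zeta_1,\zeta_2$ be
the dual coordinates on $T^*\C^2$. The torus $T$ acts freely where $z\neq0$. Set
\begin{align*}
P&:=(X\times(\C^2\setminus0))/T,\\
U&:=\{\mu+z_1\zeta_1+z_2\zeta_2=0\}/T\subset\left(X^{reg}\times T^*(\C^2\setminus0)\right)/T.
\end{align*}
Both map to $\mathbb P^1$. We pull back $\Str(1)$ and its class $h$ from there. The variety $U$ is
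smooth and symplectic, and $U\rightarrow P^{reg}$ is a torsor under $\Str(-2)$.

Let $\mathbb A_\hbar$ be the microlocal Weyl algebra, with $[\zeta_i,z_j]=\delta_{ij}\hbar$.
Take the $T$-invariants in $\D_\hbar\widehat{\boxtimes}\mathbb A_\hbar$. The section
$$\tau:=\theta_\hbar+z_1\zeta_1+z_2\zeta_2+\hbar$$
is central there and is fixed by the parity. Reducing modulo $(\tau,\hbar)^2$, we get a deformation of
$\Str_U$ that satisfies (i)--(iii). The bimodule in (iii) is formed by the sections of weight $1$.

Let $\mathbb A_\hbar$ act on $\Str_{\C^2}[[\hbar]]$ by $\zeta_i=\hbar\partial_i$. On the
$T$-invariants of $\G_\hbar\widehat{\boxtimes}\Str_{\C^2}[[\hbar]]$ the section $\tau$ acts by
$(c+1)\hbar$. So the descent $\F$ of $\G\boxtimes\Str_{\C^2}$ to $U$ deforms over $\E_{c+1}$.
It is a quotient of $\Str_U$, and $\zeta$ acts on it by zero. Its support $Z$ has codimension at
least $k:=m+1$. By Proposition \ref{Prop:relation}, we have $\iota_\pi\alpha=0$ for
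$$\alpha:=\ch_{k+1}(\F)-(c+1)h\ch_k(\F).$$

{\it Step 3}. Choose a general $y\in\Leaf$. Let $U'\subset U$ and $P'\subset P$ be given by
$x=x(y)$. Shrink $Y^\circ$ so that $y$ is the only point of $\Leaf$ in this level set. The variety
$U'$ is symplectic of dimension $2k$. We claim that $\alpha|_{U'}=0$.

The tangent bundle of $U$ is the orthogonal sum of $\ker dx$ and the span of the $v_i$.
Accordingly, $\pi=\pi'+\sum a_{ij}v_i\wedge v_j$, where $\pi'$ restricts to the Poisson bivector of
$U'$. Since $v_i$ preserves the ideal of $\F$, its contraction with the Atiyah class of $\F$ is
zero. So $\iota_{v_i}\ch_j(\F)=0$ for all $j$. Also $\iota_{v_i}h=0$, as $v_i$ is vertical over
$\mathbb P^1$. Hence $\iota_{\pi'}\alpha=0$. Contraction with $\pi'$ commutes with restriction to
$U'$, and it is an isomorphism $\Omega^{k+1}_{U'}\rightarrow\Omega^{k-1}_{U'}$. The claim follows.

{\it Step 4}. Now we cut the support down to a complete curve. Set
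$$B:=\Spec R[z_1,z_2]^0,\qquad\overline P:=\operatorname{Proj}\bigoplus_{i\geqslant0}R[z_1,z_2]^i.$$
The variety $P$ is projective and birational over the open subset $\{z\neq0\}$ of $\overline P$.
The projective morphism $\overline P\rightarrow B$ is generically finite, because $Y^+\neq Y$.
Let $b\in B$ be the image of $(y,0)$. The set $Z\cap U'$ lies over $b$, and
$$\overline P_b=\left((Y_y^+\times\C^2)\setminus\{(y,0)\}\right)/T.$$
Lemma \ref{Lem:isotropic} and the bound $\codim X^{sing}\geqslant4$ give
\begin{gather*}
\dim P_b\leqslant m+1,\qquad\dim(P_b\cap P^{sing})\leqslant m-1,\\
\dim(\overline P_b\cap\{z=0\})\leqslant m-1.
\end{gather*}

Take $m$ general members of a base point free linear system of sections of an ample sheaf
$\Str(e)$ on $\overline P$, with $e$ sufficiently divisible. Let $W\subset P'$ be their zero locus.
They have no common zero on $\overline P_b\cap\{z=0\}$ or on $P_b\cap P^{sing}$, and
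$\dim W_b\leqslant1$. Replace $B$ with a small affine neighborhood of $b$. Then $W\rightarrow B$ is
projective with fibers of dimension at most $1$. By Bertini's theorem, $W$ is smooth of pure
dimension $m+1$. Since $y$ and the sections are general, $W\rightarrow B$ is generically finite on
each component.

Let $\widetilde W\subset U'$ be the preimage of $W$. It has dimension $k+1$, and
$K_{\widetilde W}$ is the pull-back of $K_W+2h$. By generic flatness and the choice of the sections,
the derived restriction of $\F$ to $\widetilde W$ is a sheaf. Since it lives on $\zeta=0$, we can
also view it as a quotient $\F_W$ of $\Str_W$, with proper support.

The sheaf $\F_W$ is nonzero. Indeed, $\rho(\Supp\G)$ contains a component of $\VA(\Delta)$ of
codimension $m$. Its fiber over $y$ has dimension $m$, so it gives a projective subvariety of
$\overline P_b$ of dimension $m+1$. Our $m$ sections have a common zero on this subvariety, and
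there $z\neq0$.

{\it Step 5}. Set $\gamma:=[\F_W]$. Restrict the equality $\alpha|_{U'}=0$ to $\widetilde W$ and
integrate. By (\ref{eq:RR}), we get
$$\chi(\F_W)+\tfrac12(K_W+2h)\cdot\gamma=(c+1)\,h\cdot\gamma,$$
that is,
\begin{equation}\label{eq:main}
c\,(h\cdot\gamma)=\chi(\F_W)+\tfrac12K_W\cdot\gamma.
\end{equation}
The right hand side lies in $\frac12\Z$ and is positive by Proposition \ref{Prop:positive}.
The number $h\cdot\gamma$ is a nonnegative integer. So $c\in\Q_{>0}$. \qed

\begin{Rem}
For $Y=T^*\C^m$ with the standard action, we can take for $W$ the total space of
$\Str_{\mathbb P^1}(-1)^{\oplus m}$. Then (\ref{eq:main}) reads $c=1+\frac12(m-2)=\frac m2$, as
it should. Note also that we need the parity on $X$ and not only on $Y$. Every central reduction of
$U(\mathfrak{sl}_2)$ has a parity, and some of them have finite dimensional modules.
\end{Rem}

\section{Simplicity}\label{S_simple}
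In this section $Y$ is arbitrary and need not carry a torus action.

\subsection{The singularity attached to a line bundle}
Suppose that $\rho$ is not an isomorphism. Let $L$ be an ample line bundle on $X$, with class
$\chi\in\h$. Let $\mathfrak X^+$ be the restriction of the universal Poisson deformation of $X$ to
the line $\C\chi$, and set $\mathfrak Y:=\Spec\C[\mathfrak X^+]$. The bundle $L$ extends to
$\mathfrak X^+$. The morphism $\mathfrak X^+\rightarrow\mathfrak Y$ is an isomorphism away from
$Y^{sing}\subset Y\subset\mathfrak Y$.

By \cite[Main Theorem, Corollary 7, Remark 10]{Namikawa_bir}, there is a second projective model
$\mathfrak X^-\rightarrow\mathfrak Y$ with the same property, on which $L^{-1}$ becomes ample.
It is again a Poisson deformation of a $\Q$-factorial terminalization of $Y$, and it is isomorphic to
$\mathfrak X^+$ in codimension $1$. We replace $L$ with a power, so that it is a line bundle on both
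models. Set
$$\hat R:=\bigoplus_{i\in\Z}\Gamma(\mathfrak X^+,L^i)=\bigoplus_{i\in\Z}\Gamma(\mathfrak X^-,L^i),
\qquad\hat Y:=\Spec\hat R.$$
The two descriptions show that $\hat R$ is a finitely generated normal domain. The grading by $i$
gives a nontrivial action of $T$. Let $\hat X^\pm\rightarrow\mathfrak X^\pm$ be the $T$-torsors
attached to $L$. They are the open subsets of $\hat Y$ where $\hat R^{>0}$, respectively
$\hat R^{<0}$, does not vanish.

The family $\mathfrak X^+$ is Kaledin's twistor deformation. So the smooth locus of $\hat X^+$ has a
$T$-invariant symplectic form of degree $d$. The moment map is the coordinate on $\C\chi$, and the
reduction at $0$ is $X^{reg}$. See \cite{Kaledin_der,Namikawa_flop} and \cite[Section 4]{BPW}.

\begin{Lem}\label{Lem:Cox}
$\hat Y$ is a conical symplectic singularity. If $\hat\A$ is its canonical quantization, then the
reduction of $\hat\A|_{\hat X^+}$ at $\theta=0$ is $\D_0$, and $\hat\A^0/(\theta)\cong\A_0$.
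\end{Lem}
\begin{proof}
We have $\dim\hat Y=2n+2$. The complement of $\hat X^+\cup\hat X^-$ is $\hat Y^T$, which embeds into
$Y^{sing}$. So it has codimension at least $4$. The singular loci of $\hat X^\pm$ also have
codimension at least $4$. The complement of $\hat X^+$ has codimension at least $2$, so the form
extends to a symplectic form on $\hat Y^{reg}$. By Flenner's theorem, \cite{Flenner}, it extends to a
resolution. Thus $\hat Y$ has symplectic singularities.

Choose bihomogeneous generators of $\hat R$. Let $a_+$ and $a_-$ be the minima of
$\deg/|\mathrm{weight}|$ over the generators of positive and negative weight, respectively.
A suitable monomial in two generators attaining these minima lies in $\C[\mathfrak Y]$. It is not a
unit, as $L$ is not torsion. So $a_++a_->0$. Hence we can add a rational multiple of the weight to the
degree, and clear denominators, to make all generators of positive degree. So $\hat Y$ is conical.

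The reduction at $\theta=0$ is a graded quantization of $X$. It inherits the parity, so it is $\D_0$.
The map $\hat\A^0/(\theta)\rightarrow\Gamma(\D_0)$ is an isomorphism because its associated graded is.
\end{proof}

\subsection{Finite dimensional modules}
\begin{Prop}\label{Prop:all_lambda}
If $\A_0$ has a nonzero finite dimensional module, then so does $\A_\lambda$ for every $\lambda\in\h$.
\end{Prop}
\begin{proof}
If $\rho$ is an isomorphism, then $\h=\operatorname{Pic}(Y)\otimes\C=0$ and there is nothing to
prove. Otherwise let $M$ be a simple finite dimensional $\A_0$-module. Let $\hat M$ be the simple graded
quotient of $\hat\A\otimes_{\hat\A^0}M$. Its weight spaces $\hat M^i$ are finite dimensional,
$\theta$ acts on $\hat M^i$ by $i$, and $\hat M^0=M$. Apply Theorem \ref{Thm:weights} to $\hat Y$, for
the action and for its inverse. It shows that the weights of $\hat M$ are unbounded in both
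directions.

Fix a $T$-stable good filtration on $\hat M$. The restriction of $\gr\hat M$ to $\hat X^\pm$ descends
to a coherent sheaf $\mathcal N^\pm$ on $\mathfrak X^\pm$, supported on the projective fiber over the
vertex. Both sheaves are nonzero, since the weights are unbounded. As $\hat M$ is simple, it embeds into
the sections of its microlocalization to $\hat X^-$. Therefore
$$\dim\hat M^i\leqslant h^0(\mathcal N^-\otimes L^i).$$
Since $L^{-1}$ is ample on $\mathfrak X^-$, the right hand side is bounded as $i\rightarrow+\infty$.
On the other hand, $\dim\hat M^i=h^0(\mathcal N^+\otimes L^i)$ for $i\gg0$, and $L$ is ample on
$\mathfrak X^+$. So $\mathcal N^+$ has finite support.

By Lemma \ref{Lem:Cox}, the weight zero part of the microlocalization of $\hat M$ to $\hat X^+$ is a
$\D_0$-module with associated graded $\mathcal N^+$. Pick $x\in\Supp\mathcal N^+$. The completion at $x$
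of the Rees sheaf of $\D_0$ acts on a nonzero free module of finite rank over the power series ring.
By (S2), so does the Rees algebra of every $\A_\lambda$. The last remark of Section \ref{SS_slices}
finishes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{Thm:equiv} and \ref{Thm:simple}}
\begin{proof}[Proof of Theorem \ref{Thm:equiv}]
We show that (2) implies (1). Suppose that $\A_0$ is not simple. By (S1), the canonical quantization of
the slice to some non-open leaf has a nonzero finite dimensional module. By Proposition
\ref{Prop:all_lambda} for this slice, so does $\underline{\A}_\lambda$ for every $\lambda$. By (S1)
again, no $\A_\lambda$ is simple.

The other two implications follow from the methods of \cite{L}. By the proof of
\cite[Corollary 3.4]{L}, for a Weil generic $\lambda$ the global section functor on $X\times X$ is an
equivalence that takes the bimodule $\D_\lambda$ to $\A_\lambda$. So (3) implies (2).

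Finally, suppose that some $\D_\lambda$ has a proper nonzero ideal $\J$. Let $S$ be a leaf that is open
in the support of $\D_\lambda/\J$, and let $x\in S$. Then $\overline S\neq X$. Let $\hat\J$ be the
completion at $x$ of the Rees ideal of $\J$. By \cite[Lemma 2.6, Propositions 3.6 and 3.8]{L}, the universal
formal quantization of $X$ has a graded ideal with two properties: the quotient is supported on
$\overline S$, and the completion at $x$ lies in $\C[[\h]]\widehat\otimes\hat\J$. Specialize it to
$0\in\h$. We get an ideal $\J_0\subset\D_0$, which is proper because $\hat\J$ is proper and
$\hbar$-saturated. The kernel of $\A_0\rightarrow\Gamma(\D_0/\J_0)$ is a proper ideal. It is nonzero
because $\dim S<\dim X$. So (1) implies (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:simple}]
In each case it is enough to check one condition of Theorem \ref{Thm:equiv}.
Case (2) follows from (S1) and Corollary \ref{Cor:fin_dim}.

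In case (3), the action of $G$ lifts to the canonical quantization $\A_0'$ of $Y'$, see
\cite{orbit,LMBM}. The units of $\A'_0$ are scalars, so the action is outer. Since $\A'_0$ is simple,
so is $(\A_0')^G$, see \cite[Chapter 2]{Montgomery}. This algebra is a quantization of $Y$, and its Rees
algebra is defined over $\C[\hbar]$ with $\deg\hbar=d$. By the classification in \cite{orbit}, it is one
of the $\A_\lambda$.

In case (1), suppose that $\D_\lambda$ has a proper nonzero ideal. Complete the quotient at a point of a
leaf that is open in its support. By (S2), the canonical quantization of the slice to this leaf has a
nonzero finite dimensional module. The leaf is not open in $X$. Corollary \ref{Cor:fin_dim} shows that
the slice is not symmetric. Case (3), with $Y'$ a vector space, shows that it is not a quotient
singularity. This contradicts the assumption.
\end{proof}

\end{document}
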